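\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\card}{\operatorname{card}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\numberwithin{equation}{section}

\title{\bf An elementary proof of the distortion mismatch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graf, Luschgy and Pag\`es proved that $L^r$-optimal $n$-quantizers of a distribution $P$ on $\R^d$ keep the rate $n^{-1/d}$ in $L^s$, $s>r$, when a certain maximal function is integrable. We give a one-page proof based on the triangle inequality and the monotonicity of $L^p$-norms. It uses neither Zador's theorem nor the empirical measure theorem, drops two of the original assumptions and gives an explicit bound for every $n$. We also give a short proof of the companion lower estimate.
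\end{abstract}

\noindent{\em Key words: Optimal quantization, distortion mismatch, $k$-median problem.}

\smallskip
\noindent{\em Mathematics Subject Classification: 41A25, 60E99, 94A29.}

\section{Introduction}

Let $r>0$ and let $P$ be a Borel probability measure on $(\R^d,\|\cdot\|)$ with $\int\|x\|^r\,dP(x)<+\infty$. An {\em $n$-quantizer} is a nonempty set $\alpha\subset\R^d$ of at most $n$ points. The $L^r$-quantization error of $P$ at level $n$ is
\[
e_n=e_{n,r}(P):=\inf_{\card\alpha\le n}\Big(\int d(x,\alpha)^r\,dP(x)\Big)^{1/r},
\qquad d(x,\alpha):=\min_{a\in\alpha}\|x-a\|.
\]
Two classical facts form the background (see \cite{GL,LP23}).

\smallskip
-- The infimum is attained. A minimizer is called an {\em $L^r$-optimal} $n$-quantizer.

\smallskip
-- Zador's theorem: let $P^a=f.\lambda_d$ be the absolutely continuous part of $P$. If $P$ has a finite moment of order $r+\eta$ for some $\eta>0$, then
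\begin{equation}\label{zador}
\lim_n n^{r/d}e_{n,r}(P)^r=J_{r,d}\Big(\int f^{d/(d+r)}\,d\lambda_d\Big)^{(d+r)/d}<+\infty,
\end{equation}
where $J_{r,d}\in(0,\infty)$ depends only on $r$, $d$ and the norm. By homogeneity, this extends to finite measures.

\medskip
The {\em distortion mismatch problem} asks whether $L^r$-optimal quantizers $\alpha_n$ still achieve the rate $n^{-1/d}$ when the error is measured in $L^s$ with $s>r$. It arises in numerical integration, where grids are optimized for $r=2$ while Taylor remainders involve higher powers of $d(x,\alpha_n)$. The main theorem of Graf, Luschgy and Pag\`es \cite[Theorem~2]{GLP} gives a positive answer under an integrability condition on a maximal function. The purpose of this note is to simplify its proof.

The proof in \cite{GLP} has two parts. The first, now called the {\em micro-macro inequality}, bounds $d(x,\alpha_n)$ in terms of the increment
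\[
\Delta_n:=e_n^r-e_{n+1}^r\ge0.
\]
It takes a few lines and we keep it. The difficulty lies in the second part, the bound $\Delta_n=O(n^{-1-r/d})$. There, two counting arguments select cells of small mass and small distortion. The empirical measure theorem, which identifies the limiting distribution of the points of $\alpha_n$, places many of their centres in a fixed cube. A tessellation of that cube produces two close centres, and Zador's theorem completes the estimate of the cost of merging them.

The later moment criterion of Pag\`es and Sagna \cite[Theorem~4.3]{PS} builds on the proof in \cite{GLP}. For {\em greedy} quantization sequences, Luschgy and Pag\`es \cite{LP15} and El Nmeir, Luschgy and Pag\`es \cite{ELP} obtain the rate from a recursion based on the micro-macro inequality. Greedy quantizers are nested, so their $L^s$-errors decrease and it is enough to control the increments on average. Optimal quantizers need not be nested.

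We replace the whole second part by the inequality
\begin{equation}\label{delete}
(n+1-m)\,\Delta_n\le 2\cdot3^r\,e_m^r,\qquad 1\le m\le n,
\end{equation}
which holds for every $P$. With $m$ close to $n/2$, it bounds the normalized $L^s$-error at level $n$ by a power less than one of the same quantity at level $m$, up to a constant. This forces boundedness, and no rate of convergence has to be known beforehand.

The argument for (\ref{delete}) is borrowed from approximation algorithms. For $r=1$ and finite metric spaces it is the analysis of the reverse greedy algorithm by Chrobak, Kenyon and Young \cite[Section~2]{CKY}; see also the projection lemma in \cite{GT}, and \cite{CF} for $r=2$. Our contribution is to combine it with the micro-macro inequality into a complete proof. We are not aware of an earlier proof that avoids the asymptotic theory of quantization.

\medskip
We follow the order and the theorem numbers of \cite{GLP}. Section~\ref{lower} derives the lower estimate from Zador's theorem alone. Section~\ref{upper} proves the main theorem; it relies on no result about quantization and can be read first. Section~\ref{moment} shows that the same argument gives the moment criterion and, for compact supports, the critical case $s=d+r$.

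\bigskip
\noindent{\sc Notations:} $\bullet$ $\lambda_d$ is Lebesgue measure and $B(x,t)$ is the closed ball with centre $x$ and radius $t$. We write $t_+=\max(t,0)$.

\smallskip
\noindent$\bullet$ A {\em Voronoi partition} for a finite set $\alpha$ is a Borel partition $(V_a)_{a\in\alpha}$ of $\R^d$ such that $d(x,\alpha)=\|x-a\|$ on $V_a$.

\section{The lower estimate}\label{lower}

A sequence $(\alpha_n)$ of $n$-quantizers is {\em asymptotically $L^r$-optimal} if $e_n^{-r}\int d(x,\alpha_n)^r\,dP(x)\to1$. Put $Z:=\int f^{d/(d+r)}\,d\lambda_d$.

\begin{Thm}\label{thm1}
Let $r,s>0$. Suppose that $P^a\ne0$ and that $P$ has a finite moment of some order greater than $r$. Then every asymptotically $L^r$-optimal sequence $(\alpha_n)$ satisfies
\begin{equation}\label{liminf}
\liminf_n n^{s/d}\int d(x,\alpha_n)^s\,dP(x)\ge J_{s,d}\,Z^{s/d}\int_{\{f>0\}}f^{1-s/(d+r)}\,d\lambda_d .
\end{equation}
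\end{Thm}

\noindent{\sc Comments.} $\bullet$ The theorem follows by applying the next lemma twice. With exponent $r$, the lemma identifies the limiting density of the points, through the classical H\"older argument behind the empirical measure theorem \cite[Theorem~7.5]{GL}. With exponent $s$, it gives (\ref{liminf}).

\smallskip
\noindent$\bullet$ The statement of the lemma is known, even for more general distortions (Dereich and Vormoor \cite[Proposition~4.1]{DV}). The proof below handles one set at a time and then integrates over level sets, so no approximation of $f$ by step functions is needed. A finite $\varepsilon$-net takes the place of the ``firewalls'' of \cite{GLP}.

\begin{Lem}\label{lem1}
Let $\alpha_n$ be $n$-quantizers such that $\mu_n:=\frac1n\sum_{a\in\alpha_n}\delta_a$ converges vaguely to a measure $\mu$ along a subsequence. Let $g$ be the density of the absolutely continuous part of $\mu$. Then, along that subsequence and for every $s>0$,
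\[
\liminf_n n^{s/d}\int d(x,\alpha_n)^s\,dP(x)\ge J_{s,d}\int_{\{f>0\}}f\,g^{-s/d}\,d\lambda_d .
\]
\end{Lem}

\noindent{\bf Proof.} Let $h:\R^d\to(0,\infty)$ be integrable with $h\ge g$. Put $w=h^{(d+s)/d}$ and $I_n(A)=n^{s/d}\int_A d(x,\alpha_n)^s\,w(x)\,d\lambda_d(x)$. We claim that, for every Borel set $A$,
\begin{equation}\label{sets}
\liminf_n I_n(A)\ge J_{s,d}\int_A h\,d\lambda_d .
\end{equation}
By inner regularity of $h.\lambda_d$, we may assume that $A$ is compact and null for the singular part of $\mu$, that $h$ is bounded on $A$, and that $t:=\int_Ah\,d\lambda_d>0$. Then $\mu(A)\le t$.

Given $t'>t$, choose $\varepsilon>0$ such that the compact set $A_\varepsilon=\{x:d(x,A)\le\varepsilon\}$ has $\mu(A_\varepsilon)<t'$. Choose a finite set $\gamma$ with $d(\cdot,\gamma)\le\varepsilon$ on $A$, and let $\beta_n=\gamma\cup(\alpha_n\cap A_\varepsilon)$. Then $d(\cdot,\beta_n)\le d(\cdot,\alpha_n)$ on $A$. Moreover $\card\beta_n\le t'n$ for large $n$, since $\limsup_n\mu_n(A_\varepsilon)\le\mu(A_\varepsilon)$. Zador's theorem with exponent $s$, applied to the measure $w\mathbf 1_A.\lambda_d$, therefore gives
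\[
\liminf_nI_n(A)\ge J_{s,d}\,t^{(d+s)/d}\,(t')^{-s/d}.
\]
Letting $t'\downarrow t$ proves (\ref{sets}).

Now $P\ge f.\lambda_d$ and $f=w\int_0^\infty\mathbf 1_{\{f>uw\}}\,du$. By Fatou's lemma and (\ref{sets}),
\begin{align*}
\liminf_n n^{s/d}\int d(x,\alpha_n)^s\,dP(x)
&\ge\int_0^\infty\liminf_nI_n(\{f>uw\})\,du\\
&\ge J_{s,d}\int\frac fw\,h\,d\lambda_d=J_{s,d}\int f\,h^{-s/d}\,d\lambda_d .
\end{align*}
Take $h(x)=g(x)+e^{-\|x\|}/k$ and let $k\to\infty$, using monotone convergence.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm1}.} Pass to a subsequence along which the lower limit in (\ref{liminf}) is a limit and $\mu_n$ converges vaguely. With $g$ as in the lemma, $\int g\,d\lambda_d\le1$. Lemma~\ref{lem1} with exponent $r$, asymptotic optimality and (\ref{zador}) give
\[
\int_{\{f>0\}}f\,g^{-r/d}\,d\lambda_d\le Z^{(d+r)/d},\qquad 0<Z<+\infty .
\]
In particular $g>0$ a.e.\ on $\{f>0\}$, and H\"older's inequality yields
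\[
Z\le\Big(\int_{\{f>0\}}f\,g^{-r/d}\,d\lambda_d\Big)^{\frac d{d+r}}\Big(\int_{\{f>0\}}g\,d\lambda_d\Big)^{\frac r{d+r}}\le Z .
\]
Equality holds throughout. Hence $\int_{\{f>0\}}g\,d\lambda_d=1$, and $g$ is proportional to $fg^{-r/d}$ a.e.\ on $\{f>0\}$. This means that $g=f^{d/(d+r)}/Z$ a.e.\ on that set. Lemma~\ref{lem1} with exponent $s$ is now (\ref{liminf}).\hfill$\Box$

\section{The upper estimate}\label{upper}

From now on $P$ is any probability measure with a finite moment of order $r$, and $\alpha_n$ is an $L^r$-optimal $n$-quantizer of $P$ for each $n\ge1$. The maximal function of \cite{GLP} is the Borel function
\[
\psi_b(x):=\sup_{n\ge1}\frac{\lambda_d\big(B(x,b\,d(x,\alpha_n))\big)}{P\big(B(x,b\,d(x,\alpha_n))\big)}\in[0,+\infty],
\]
where $0/0:=0$.

\begin{Thm}\label{thm2}
Let $0<r\le s<+\infty$. If $\psi_b^{s/(d+r)}\in L^1(P)$ for some $b\in(0,1/2)$, then
\begin{equation}\label{rate}
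\sup_{n\ge1}\,n^{s/d}\int d(x,\alpha_n)^s\,dP(x)<+\infty .
\end{equation}
More precisely, the supremum is at most $(K/\kappa)^{s/d}\big(\int\psi_b^{s/(d+r)}\,dP\big)^{(d+r)/d}$, where
\[
K=4\cdot3^r\,2^{r/d},\qquad \kappa=\big((1-b)^r-b^r\big)\,b^d\,\lambda_d(B(0,1)).
\]
\end{Thm}

\noindent{\bf Remark.} This contains Theorem~2 of \cite{GLP}, which asserts (\ref{rate}) under the further assumptions that $P^a\neq0$ and that $P$ has a finite moment of some order greater than $r$.

\bigskip
\noindent{\bf Proof.} Put $E_n:=\big(\int d(x,\alpha_n)^s\,dP(x)\big)^{1/s}$. Since $s\ge r$, we have $e_n\le E_n$.

\medskip
\noindent{\sc Step 1} (Adding a point, as in \cite{GLP}). For every $y\in\R^d$, the set $\alpha_n\cup\{y\}$ is an $(n+1)$-quantizer, so
\begin{equation}\label{add}
\Delta_n\ge\int\big(d(x,\alpha_n)^r-\|x-y\|^r\big)_+\,dP(x).
\end{equation}
Let $\delta=d(y,\alpha_n)$. On $B(y,b\delta)$ the integrand is at least $((1-b)^r-b^r)\,\delta^r$. If $\psi_b(y)<+\infty$, then $\psi_b(y)\,P(B(y,b\delta))\ge(b\delta)^d\lambda_d(B(0,1))$, and therefore
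\begin{equation}\label{pointwise}
\kappa\,d(y,\alpha_n)^{d+r}\le\psi_b(y)\,\Delta_n .
\end{equation}
Raising this to the power $s/(d+r)$ and integrating against $P$, we get
\begin{equation}\label{micro}
E_n^{d+r}\le A\,\Delta_n\qquad\text{for all }n\ge1,
\end{equation}
with $A=\kappa^{-1}\big(\int\psi_b^{s/(d+r)}\,dP\big)^{(d+r)/s}<+\infty$.

\medskip
\noindent{\sc Step 2} (Deleting a point, as in \cite{CKY}). We prove (\ref{delete}). We may assume $\card\alpha_{n+1}=n+1$, since otherwise $\Delta_n=0$. For each point of $\alpha_m$, mark one nearest point of $\alpha_{n+1}$. Let $\gamma$ be the set of marked points, so that $1\le\card\gamma\le m$. If $c$ is a point of $\alpha_m$ nearest to $x$, then
\[
d(x,\gamma)\le\|x-c\|+d(c,\alpha_{n+1})\le2\,d(x,\alpha_m)+d(x,\alpha_{n+1}).
\]
As $(2u+v)^r\le 3^r(u^r+v^r)$ for $u,v\ge0$, it follows that
\[
\int d(x,\gamma)^r\,dP(x)\le3^r(e_m^r+e_{n+1}^r)\le2\cdot3^r\,e_m^r .
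\]
Let $(V_a)$ be a Voronoi partition for $\alpha_{n+1}$. Deleting an unmarked point $a$ from $\alpha_{n+1}$ leaves an $n$-quantizer containing $\gamma$. The distance from $x$ to the quantizer is unchanged outside $V_a$ and is at most $d(x,\gamma)$ on $V_a$. Hence
\[
\Delta_n\le\int_{V_a}d(x,\gamma)^r\,dP(x).
\]
There are at least $n+1-m$ unmarked points and their cells are disjoint. Summing over them gives $(n+1-m)\Delta_n\le2\cdot3^re_m^r$.

\medskip
\noindent{\sc Step 3} (Conclusion). Put $u_n=n^{1/d}E_n$, which is finite by (\ref{micro}). Take $m=\lceil n/2\rceil$, so that $m\le n\le2m$ and $n+1-m\ge n/2$. By (\ref{micro}), Step~2 and $e_m\le E_m$,
\[
u_n^{d+r}\le A\,n^{1+r/d}\Delta_n\le4\cdot3^rA\,n^{r/d}E_m^r\le KA\,u_m^r .
\]
Thus, for every $N$, the finite number $U=\max_{n\le N}u_n$ satisfies $U^{d+r}\le KA\,U^r$, whence $U^d\le KA$. So $u_n^s\le(KA)^{s/d}$ for all $n$, which is the stated bound.\hfill$\Box$

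\bigskip
\noindent{\bf Remark.} The intermediate estimates of the original proof are recovered as well. Whenever $e_n=O(n^{-1/d})$, inequality (\ref{delete}) gives $\Delta_n=O(n^{-1-r/d})$, and then (\ref{pointwise}) gives $n^{1/d}d(\cdot,\alpha_n)\le C\,\psi_b^{1/(d+r)}$ with $C$ independent of $n$.

\section{The moment criterion and the critical case}\label{moment}

Steps~2 and~3 do not involve $\psi_b$. They show that, for $s\ge r$, the rate (\ref{rate}) follows from (\ref{micro}) with any finite constant $A$. This also gives a direct route to the criteria used in practice.

\begin{Pro}\label{pro1}
The bound (\ref{rate}) holds in each of the following cases.

\smallskip
\noindent$(a)$ $r\le s<d+r$, and $P$ has a finite moment of some order $p>ds/(d+r-s)$.

\smallskip
\noindent$(b)$ $r\le s\le d+r$, and $\int_{B(0,M)^c}\psi_b^{s/(d+r)}\,dP<+\infty$ for some $M>0$ and $b\in(0,1/2)$. This includes every compactly supported $P$.
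\end{Pro}

\noindent{\bf Remarks.} $\bullet$ Part $(a)$ is the criterion of Pag\`es and Sagna \cite{PS}. The device of averaging over the added point is taken from \cite{PS,ELP}.

\smallskip
\noindent$\bullet$ For $s<d+r$, the conclusion of $(b)$ is obtained in \cite{GLP} through the Besicovitch covering theorem. No covering theorem is needed here, and $s=d+r$ is allowed.

\bigskip
\noindent{\bf Proof.} Integrating $d(0,\alpha_n)^r\le2^r(\|x\|^r+d(x,\alpha_n)^r)$ against $P$ shows that $R:=\sup_nd(0,\alpha_n)$ is finite. Let $q>d$ and $w(x)=(1+\|x\|)^{-q}$, so that $w\in L^1(\lambda_d)$.

Suppose $\|y-x\|\le d(x,\alpha_n)/2$. Then the integrand in (\ref{add}) is at least $(1-2^{-r})\,d(x,\alpha_n)^r$. Also $w(y)\ge(2+R)^{-q}w(x)$, because $d(x,\alpha_n)\le\|x\|+R$. Integrate (\ref{add}) against $w(y)\,d\lambda_d(y)$, exchange the integrals and keep only these $y$. This gives
\begin{equation}\label{weighted}
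\int d(x,\alpha_n)^{d+r}\,w(x)\,dP(x)\le C\,\Delta_n
\end{equation}
with $C$ independent of $n$.

\smallskip
\noindent$(a)$ Choose $q=p(d+r-s)/s>d$. By H\"older's inequality and (\ref{weighted}),
\[
E_n^s\le(C\Delta_n)^{\frac s{d+r}}\Big(\int(1+\|x\|)^p\,dP(x)\Big)^{\frac{d+r-s}{d+r}},
\]
so (\ref{micro}) holds with a finite $A$.

\smallskip
\noindent$(b)$ Choose $q=d+1$. Since $w$ is bounded below on $B(0,M)$ and $s\le d+r$, Jensen's inequality and (\ref{weighted}) bound $\int_{B(0,M)}d(x,\alpha_n)^s\,dP(x)$ by a constant times $\Delta_n^{s/(d+r)}$. By (\ref{pointwise}), the same is true of the integral over $B(0,M)^c$. Again (\ref{micro}) holds with a finite $A$.\hfill$\Box$

\end{document}
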